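\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{mathrsfs,amssymb,amsmath,amsthm}

\title{A Shortcut through the Wonderland of Reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\relA}{\mathbb{A}}
\newcommand{\relB}{\mathbb{B}}
\newcommand{\cloA}{\mathscr{A}}
\newcommand{\cloB}{\mathscr{B}}
\DeclareMathOperator{\ERP}{\mathsf{ERP}}
\DeclareMathOperator{\ERPfin}{\mathsf{ERP}_{fin}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CSP}{CSP}

\begin{document}

\begin{abstract}
Barto, Opr\v{s}al, and Pinsker characterized the finite structures that can be pp-constructed from a given $\omega$-categorical structure in two ways: by reflections of finite powers of its polymorphism clone, and by uniformly continuous h1 clone homomorphisms. We prove their theorem by one short cycle of implications which starts from the definitions and quotes no other theorem. The normal form for pp-constructions, the first ingredient of the original proof, becomes a by-product. No calculus of class operators, free structure, or definability of orbits is needed.
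\end{abstract}

\maketitle

\section{Introduction and Main Results}

The purpose of this note is to shorten the way to one of the basic theorems on constraint satisfaction problems (CSPs). For a relational structure $\relA$ of finite signature, $\CSP(\relA)$ is the problem of deciding which primitive positive (pp-) sentences hold in $\relA$. The theorem, due to Barto, Opr\v{s}al, and Pinsker~\cite{BOP}, tells from the polymorphisms of two structures whether the standard reductions lead from one to the other.

We state it first for finite and then for infinite structures, and afterwards compare our proof with earlier ones. All definitions are collected in Section~\ref{sec:prelims}. Numbered references to~\cite{BOP} follow its arXiv version.

\subsection{The finite case}
The standard reductions, which go back to~\cite{BJK} and earlier work, come from three ways of passing from a structure $\relA$ to a structure $\relB$:
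\begin{itemize}
\item[(a)] taking a structure which is pp-interpretable in $\relA$;
\item[(b)] taking a structure which is homomorphically equivalent to $\relA$;
\item[(c)] adding a singleton unary relation to $\relA$, provided that $\relA$ is a model-complete core (for finite $\relA$, a core).
\end{itemize}
Their combined power is described by \cite[Theorem~1.3]{BOP}.

\begin{theorem}\label{thm:finite}
For finite relational structures $\relA,\relB$ with polymorphism clones $\cloA,\cloB$, the following are equivalent.
\begin{itemize}
\item[(i)] Some pp-power of $\relA$ is homomorphically equivalent to $\relB$.
\item[(i')] A finite sequence of steps (a), (b), (c) leads from $\relA$ to $\relB$.
\item[(ii)] $\cloB\in\ERPfin\cloA$.
\item[(ii')] $\cloB\in\ERP\cloA$.
\item[(iii)] There is an h1 clone homomorphism $\cloA\to\cloB$.
\end{itemize}
\end{theorem}

\subsection{The infinite case}
When $\relA$ is allowed to be infinite, the uniformity of pointwise convergence enters \cite[Theorem~1.8]{BOP}.

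\begin{theorem}\label{thm:infinite}
For an at most countable $\omega$-categorical structure $\relA$ and a finite structure $\relB$ with polymorphism clones $\cloA,\cloB$, the following are equivalent.
\begin{itemize}
\item[(i)] Some pp-power of $\relA$ is homomorphically equivalent to $\relB$.
\item[(i')] A finite sequence of steps (a), (b), (c) leads from $\relA$ to $\relB$.
\item[(ii)] $\cloB\in\ERPfin\cloA$.
\item[(iii)] There is a uniformly continuous h1 clone homomorphism $\cloA\to\cloB$.
\end{itemize}
Moreover, $\cloB\in\ERP\cloA$ if and only if there is an h1 clone homomorphism $\cloA\to\cloB$, with no continuity required.
\end{theorem}

The arXiv version of~\cite{BOP} lists $\cloB\in\ERP\cloA$ among the equivalent conditions in the infinite case as well. That clause is false, by a later example of Bodirsky, Mottet, Ol\v{s}\'ak, Opr\v{s}al, Pinsker, and Willard~\cite{BMOOPW}; see Section~\ref{sec:wrapup}. The last sentence of Theorem~\ref{thm:infinite} is its correct replacement. Everything else in the two theorems of~\cite{BOP} is proved here as stated there.

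\subsection{Earlier proofs and the present one}
The proof in~\cite{BOP} establishes three equivalences separately. For (i)$\Leftrightarrow$(i'), it derives commutation rules for relational constructions and simulates step~(c) on the square of the domain. The simulation needs the pp-definability of orbits, which is drawn from~\cite{BK} and~\cite{BN}. For (i)$\Leftrightarrow$(ii), it applies the Galois correspondence of Bodirsky and Ne\v{s}et\v{r}il~\cite{BN}. For (ii)$\Leftrightarrow$(iii), it adapts Birkhoff's theorem~\cite{Bir} and its topological version~\cite{BP}, using further commutation rules for algebraic operators. Textbook accounts can be found in~\cite{Book,Notes}. Barto, Bul\'in, Krokhin, and Opr\v{s}al \cite[Section~4]{BBKO} gave a new proof, in the setting of promise CSPs, by means of free structures, and Hadek, Jakl, and Opr\v{s}al~\cite{HJO} recast that approach using adjunctions. Both of these works treat finite templates, so neither yields Theorem~\ref{thm:infinite}.

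We prove the single cycle
\[
\text{(i)}\;\Rightarrow\;\text{(i')}\;\Rightarrow\;\text{(iii)}\;\Rightarrow\;\text{(ii)}\;\Rightarrow\;\text{(i)}.
\]
It saves work in three places.
\begin{itemize}
\item Step (c) is handled on operations, by the formula $f\mapsto\alpha_{f(s,\dots,s)}\circ f$. This removes the construction on the square and the definability of orbits, and it does not use $\omega$-categoricity.
\item Sequences of steps are handled by composing mappings between clones. Hence no commutation rule is needed, either relational or algebraic.
\item The relations of the pp-power are chosen as \emph{least pp-definable} relations, so their definability needs no proof. What remains of the Galois correspondence is one short induction, given in full, which serves for finite and infinite $\relA$ alike.
\end{itemize}

The simplification lies in how little is needed, and the devices that remain all have predecessors. Sending each step directly to a mapping between polymorphisms is the strategy of~\cite{BBKO}. The mappings used for steps (a) and (b) and in Proposition~\ref{prop:birkhoff} appear in~\cite{BOP}. The formula for (c) transfers to operations a mapping from \cite[Lemma~3.9]{BOP}; for finite cores it is the familiar passage to the idempotent part of a polymorphism \cite[Section~1.4]{Brady}. Lemma~\ref{lem:hull} is a form of the theorem of~\cite{BN}, and building a polymorphism one value at a time is a standard method, see~\cite{Book}.

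\subsection{Outline of the article}
After the definitions in Section~\ref{sec:prelims}, the three non-trivial implications of the cycle occupy Sections~\ref{sec:rel}, \ref{sec:birk}, and~\ref{sec:alg}. Section~\ref{sec:wrapup} assembles them and discusses the hypotheses.

\section{Preliminaries}\label{sec:prelims}

\subsection{Structures and polymorphisms}
Structures $\relA,\relB$ are relational, of arbitrary signature, with non-empty domains $A,B$. Mappings and operations act on tuples componentwise, and we identify $(A^m)^k$ with $A^{mk}$. A \emph{polymorphism} of $\relA$ is an operation $A^n\to A$, $n\geq1$, that preserves every relation of $\relA$. The polymorphisms of $\relA$ and $\relB$ form the clones $\cloA$ and $\cloB$.

An at most countable structure $\relA$ is \emph{$\omega$-categorical} if $\Aut(\relA)$ has finitely many orbits on $A^k$ for each $k$; this includes all finite structures. A structure is a \emph{model-complete core} if, on each finite set, each of its endomorphisms agrees with an automorphism. Two structures of the same signature are \emph{homomorphically equivalent} if each has a homomorphism to the other.

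\subsection{pp-definitions}
A \emph{pp-formula} is built from atomic formulas by conjunction and existential quantification. Equalities count as atomic, and so does the false formula, which is needed only when $\relB$ has an empty relation. The relations that are \emph{pp-definable} in $\relA$, without parameters, are closed under finite intersections and under projections. By induction on formulas, they are preserved by all polymorphisms of $\relA$.

A \emph{pp-power} of $\relA$ is, up to isomorphism, a structure on some $A^m$, $m\geq 1$, all of whose relations are pp-definable in $\relA$. We call $\relB$ \emph{pp-interpretable} in $\relA$ if there is a surjection $p$ from a subset of some $A^m$ onto $B$ such that the $p$-preimages of $B$, of equality on $B$, and of every relation of $\relB$ are pp-definable in $\relA$. In particular, pp-powers are pp-interpretable.

\subsection{Reflections}
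Let $I$ be a non-empty set, and let $u\colon B\to A^I$ and $v\colon A^I\to B$ be mappings. The \emph{reflection} of an $n$-ary operation $f$ on $A$ is the operation on $B$ given by
\[
f^{u,v}(b_1,\dots,b_n):=v\bigl(f(u(b_1),\dots,u(b_n))\bigr).
\]
The same formula then holds with tuples from $B^k$ in place of the $b_i$. We write $\cloB\in\ERP\cloA$ if $I,u,v$ can be chosen so that $f^{u,v}\in\cloB$ for all $f\in\cloA$. If $I$ can in addition be chosen finite, we write $\cloB\in\ERPfin\cloA$. This spells out ``expansion of a reflection of a (finite) power'' from~\cite{BOP}.

\subsection{h1 clone homomorphisms}
For a $k$-ary operation $f$ and $\sigma\colon\{1,\dots,k\}\to\{1,\dots,n\}$, put
\[
f_\sigma(x_1,\dots,x_n):=f(x_{\sigma(1)},\dots,x_{\sigma(k)}).
\]
An \emph{h1 clone homomorphism}, also known as a minion homomorphism, is an arity-preserving mapping $\xi\colon\cloA\to\cloB$ with $\xi(f_\sigma)=\xi(f)_\sigma$ for all $f$ and $\sigma$. It is \emph{uniformly continuous} if every finite $B'\subseteq B$ has a finite $A'\subseteq A$ such that, for all $n$, any two $n$-ary members of $\cloA$ that agree on $(A')^n$ have images that agree on $(B')^n$. Both properties pass to compositions, and the second is automatic for finite $A$.

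\section{Relational Constructions}\label{sec:rel}

In this section $\relA$ and $\relB$ are arbitrary structures, so the results apply to every intermediate member of a sequence as in~(i').

\begin{lemma}\label{lem:reflection}
Let $u\colon B\to A^I$ and $v\colon A^I\to B$ satisfy $f^{u,v}\in\cloB$ for all $f\in\cloA$. Then $f\mapsto f^{u,v}$ is an h1 clone homomorphism $\cloA\to\cloB$. It is uniformly continuous if $I$ is finite.
\end{lemma}

\begin{proof}
Both $(f_\sigma)^{u,v}$ and $(f^{u,v})_\sigma$ send $(b_1,\dots,b_n)$ to $v(f(u(b_{\sigma(1)}),\dots,u(b_{\sigma(k)})))$. For uniform continuity, let $A'$ consist of the entries of the tuples $u(b)$ with $b\in B'$.
\end{proof}

\begin{proposition}\label{prop:steps}
If $\relB$ arises from $\relA$ by one of the steps (a), (b), (c), then there is a uniformly continuous h1 clone homomorphism $\cloA\to\cloB$.
\end{proposition}

\begin{proof}
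In case (a), let $p$ be the interpreting surjection, let $u\colon B\to A^m$ be a right inverse of $p$, and let $v\colon A^m\to B$ extend $p$. For a relation $R$ of $\relB$, put $R':=p^{-1}(R)$. In case (b), let $u\colon\relB\to\relA$ and $v\colon\relA\to\relB$ be homomorphisms, and let $R'$ be the relation of $\relA$ corresponding to $R$. In both cases $u(R)\subseteq R'$, every $f\in\cloA$ preserves $R'$, and $v(R')\subseteq R$. So $f^{u,v}$ preserves $R$, and Lemma~\ref{lem:reflection} applies.

In case (c), let $\{s\}$ be the new relation. For each $a$ in the orbit of $s$, fix $\alpha_a\in\Aut(\relA)$ with $\alpha_a(a)=s$. If $f\in\cloA$, then $x\mapsto f(x,\dots,x)$ is an endomorphism of the model-complete core $\relA$, so $f(s,\dots,s)$ lies in this orbit. Put
\[
\xi(f):=\alpha_{f(s,\dots,s)}\circ f .
\]
This is a polymorphism of $\relA$ which preserves $\{s\}$, so it belongs to $\cloB$. Since $f_\sigma(s,\dots,s)=f(s,\dots,s)$, the same automorphism is used for $f_\sigma$ as for $f$, and therefore $\xi(f_\sigma)=\xi(f)_\sigma$. Uniform continuity is witnessed by $A':=B'\cup\{s\}$.
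\end{proof}

\section{Identities and Reflections}\label{sec:birk}

For finite $B$, the mappings of Lemma~\ref{lem:reflection} are the only h1 clone homomorphisms.

\begin{proposition}\label{prop:birkhoff}
Let $\relA$ be any structure, let $\relB$ be finite, and let $\xi\colon\cloA\to\cloB$ be an h1 clone homomorphism. Then there are $u\colon B\to A^I$ and $v\colon A^I\to B$ with $\xi(g)=g^{u,v}$ for all $g\in\cloA$. If $\xi$ is uniformly continuous, then $I$ can be chosen finite.
\end{proposition}

\begin{proof}
Assume $B=\{1,\dots,n\}$. Choose a non-empty $I\subseteq A^n$ such that, for $n$-ary $f\in\cloA$, the restriction $f|_I$ determines $\xi(f)$. The set $I=A^n$ always does, and some finite set does if $\xi$ is uniformly continuous. Let $u(i)\in A^I$ be the $i$-th projection restricted to $I$, so that $f(u(1),\dots,u(n))=f|_I$. By the choice of $I$, we may define
\[
v(f|_I):=\xi(f)(1,\dots,n)\qquad\text{for $n$-ary $f\in\cloA$},
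\]
and we extend $v$ arbitrarily to $A^I$. For every $k$-ary $g\in\cloA$ and every $\sigma\colon\{1,\dots,k\}\to B$,
\[
g^{u,v}(\sigma(1),\dots,\sigma(k))=v(g_\sigma|_I)=\xi(g_\sigma)(1,\dots,n)=\xi(g)(\sigma(1),\dots,\sigma(k)).\qedhere
\]
\end{proof}

\section{Reflections and pp-Powers}\label{sec:alg}

Now let $\relA$ be at most countable and $\omega$-categorical. A pp-definable relation is a union of orbits, so there are only finitely many of each arity. Hence any tuples $t_1,\dots,t_n\in A^k$ lie in a least pp-definable relation, which we denote by $\langle t_1,\dots,t_n\rangle$.

\begin{lemma}\label{lem:hull}
For $n\geq 1$, every $a\in\langle t_1,\dots,t_n\rangle$ equals $f(t_1,\dots,t_n)$ for some $f\in\cloA$.
\end{lemma}

\begin{proof}
Form the matrix with columns $t_1,\dots,t_n$, and call its rows $c_1,\dots,c_k\in A^n$. Append rows $c_{k+1},c_{k+2},\dots$, with repetitions allowed, so that every element of $A^n$ occurs. For $j\geq k$, let $P_j\subseteq A^j$ be the least pp-definable relation containing the $n$ columns cut off after row $j$.

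The projection of $P_{j+1}$ to its first $j$ coordinates is pp-definable and contains these shortened columns, so it contains $P_j$. In other words, every tuple of $P_j$ extends to a tuple of $P_{j+1}$. Starting from $a=(a_1,\dots,a_k)\in P_k$, we obtain a sequence $a_1,a_2,\dots$ with $(a_1,\dots,a_j)\in P_j$ for all $j\geq k$.

Suppose that an atomic formula $Q(x_{j_1},\dots,x_{j_r})$ holds in each of the $n$ columns. By minimality it holds throughout $P_j$ for $j\geq\max(k,j_1,\dots,j_r)$, so $Q(a_{j_1},\dots,a_{j_r})$ is true. Taking equality for $Q$ shows that $f(c_j):=a_j$ is a well-defined operation $A^n\to A$. Taking the relations of $\relA$ for $Q$ shows that $f\in\cloA$. Finally, $f(t_1,\dots,t_n)=(f(c_1),\dots,f(c_k))=a$.
\end{proof}

The two mappings of a reflection now turn out to be the required homomorphisms.

\begin{proposition}\label{prop:power}
Let $\relB$ be finite, and let $u\colon B\to A^m$ and $v\colon A^m\to B$ satisfy $f^{u,v}\in\cloB$ for all $f\in\cloA$. Then $u$ and $v$ are homomorphisms between $\relB$ and a pp-power of $\relA$.
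\end{proposition}

\begin{proof}
For each relation $R=\{r_1,\dots,r_n\}$ of $\relB$, put $R^*:=\langle u(r_1),\dots,u(r_n)\rangle$, with $R^*:=\emptyset$ if $R$ is empty. These relations make $A^m$ a pp-power of $\relA$, and $u(R)\subseteq R^*$. By Lemma~\ref{lem:hull}, every tuple of $R^*$ has the form $f(u(r_1),\dots,u(r_n))$ with $f\in\cloA$. Its image under $v$ is $f^{u,v}(r_1,\dots,r_n)$, which lies in $R$ because $f^{u,v}\in\cloB$.
\end{proof}

\section{Back to the Main Theorems}\label{sec:wrapup}

\begin{proof}[Proof of Theorems~\ref{thm:finite} and~\ref{thm:infinite}]
Consider Theorem~\ref{thm:infinite}. Item (i) implies (i'), using one step (a) and one step (b). Item (i') implies (iii) by composing the mappings from Proposition~\ref{prop:steps}. Item (iii) implies (ii) by Proposition~\ref{prop:birkhoff}, and (ii) implies (i) by Proposition~\ref{prop:power}. The assertion about $\ERP$ follows from Lemma~\ref{lem:reflection} and Proposition~\ref{prop:birkhoff}. For finite $A$ uniform continuity is automatic, which gives Theorem~\ref{thm:finite}.
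\end{proof}

We next justify the correction announced in the introduction. By \cite[Theorem~1.4]{BMOOPW}, there is a countable $\omega$-categorical structure $\relA$ whose polymorphism clone has an h1 clone homomorphism to the clone of projections on $\{0,1\}$, but no uniformly continuous one. The projections are exactly the polymorphisms of
\[
\relB=\bigl(\{0,1\};\{(1,0,0),(0,1,0),(0,0,1)\}\bigr).
\]
Theorem~\ref{thm:infinite} therefore gives $\cloB\in\ERP\cloA$ and $\cloB\notin\ERPfin\cloA$. In~\cite{BMOOPW}, uniform continuity is required in each arity separately. This makes no difference for finite $B$, because the proof of Proposition~\ref{prop:birkhoff} uses it only in arity $|B|$.

Finally, the proof shows how little of $\omega$-categoricity is involved. It was used once, for the existence of $\langle t_1,\dots,t_n\rangle$. Theorem~\ref{thm:infinite} thus holds, with the same proof, for every at most countable $\relA$ that has no infinite strictly descending chain of pp-definable relations of a fixed arity. One such structure is $(\mathbb Q;\{(x,y,z):x+y=z\},\{1\})$. Its non-empty pp-definable relations are affine subspaces, and it is not $\omega$-categorical, since its only automorphism is the identity.

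\begin{thebibliography}{10}

\bibitem{BBKO}
Libor Barto, Jakub Bul\'in, Andrei Krokhin, and Jakub Opr\v{s}al.
\newblock Algebraic approach to promise constraint satisfaction.
\newblock {\em Journal of the ACM}, 68(4), 2021. arXiv:1811.00970.

\bibitem{BOP}
Libor Barto, Jakub Opr\v{s}al, and Michael Pinsker.
\newblock The wonderland of reflections.
\newblock {\em Israel Journal of Mathematics}, 223(1):363--398, 2018. arXiv:1510.04521.

\bibitem{Bir}
Garrett Birkhoff.
\newblock On the structure of abstract algebras.
\newblock {\em Mathematical Proceedings of the Cambridge Philosophical Society}, 31(4):433--454, 1935.

\bibitem{Book}
Manuel Bodirsky.
\newblock {\em Complexity of Infinite-Domain Constraint Satisfaction}, volume~52 of {\em Lecture Notes in Logic}.
\newblock Cambridge University Press, 2021.

\bibitem{Notes}
Manuel Bodirsky.
\newblock Graph homomorphisms and universal algebra.
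\newblock arXiv:2602.14243, 2026.

\bibitem{BK}
Manuel Bodirsky and Jan K\'ara.
\newblock The complexity of temporal constraint satisfaction problems.
\newblock {\em Journal of the ACM}, 57(2), 2010.

\bibitem{BMOOPW}
Manuel Bodirsky, Antoine Mottet, Miroslav Ol\v{s}\'ak, Jakub Opr\v{s}al, Michael Pinsker, and Ross Willard.
\newblock $\omega$-categorical structures avoiding height~1 identities.
\newblock {\em Transactions of the American Mathematical Society}, 374(1):327--350, 2021. arXiv:2006.12254.

\bibitem{BN}
Manuel Bodirsky and Jaroslav Ne\v{s}et\v{r}il.
\newblock Constraint satisfaction with countable homogeneous templates.
\newblock {\em Journal of Logic and Computation}, 16(3):359--373, 2006.

\bibitem{BP}
Manuel Bodirsky and Michael Pinsker.
\newblock Topological {B}irkhoff.
\newblock {\em Transactions of the American Mathematical Society}, 367:2527--2549, 2015.

\bibitem{Brady}
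Zarathustra Brady.
\newblock Notes on {CSP}s and polymorphisms.
\newblock arXiv:2210.07383, 2022.

\bibitem{BJK}
Andrei Bulatov, Peter Jeavons, and Andrei Krokhin.
\newblock Classifying the complexity of constraints using finite algebras.
\newblock {\em SIAM Journal on Computing}, 34(3):720--742, 2005.

\bibitem{HJO}
Maximilian Hadek, Tom\'a\v{s} Jakl, and Jakub Opr\v{s}al.
\newblock A categorical perspective on constraint satisfaction: The wonderland of adjunctions.
\newblock In {\em Proceedings of LICS}, 2026. arXiv:2503.10353.

\end{thebibliography}

\end{document}
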